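\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title[Sharp Transitions Between Surfaces and Disks]{Infinitely Many Sharp Transitions Between Surfaces and Disks in Plaquette Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In plaquette percolation on $\Z^3$, the probability that a large loop bounds a surface passes sharply from an area law to a perimeter law. The corresponding statement for disks is open. We prove it at every finite stage of the rational lower central series, which lies between these two notions of filling. For each $k$, the probability that a rectangular loop is trivial in the largest torsion-free nilpotent quotient of class $k$ of the fundamental group has a sharp transition from area law to perimeter law at a point $p_k$. These points are strictly increasing, so the regime between surfaces and disks contains infinitely many phases. The transition at $p_k$ is dual to the percolation of linking of order $k$. The main topological input is a nilpotent analogue of the decomposition of a spatial graph into entangled components, in which each order is generated by interactions among boundedly many parts of the previous order.
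\end{abstract}
\maketitle

\section{Introduction}

A loop in a random two-dimensional complex can be filled in more than one sense. It may bound a surface, which is a question about homology, or it may bound a disk, which is a question about the fundamental group. In the mean-field setting the two questions have different thresholds~\cite{LM06,BHK11}. On $\Z^3$, the homological question was answered by Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR83}, together with the slab theorem of~\cite{GM90}. The probability that a large rectangular loop bounds a surface of plaquettes decays exponentially in the area of the loop below a critical point, and in its perimeter above that point. The authors of~\cite{ACCFR83} predicted a separate transition for disks. Their theorem has been extended to Potts lattice gauge theory~\cite{DS23}, and sharp thresholds are known for other plaquette events such as infinite tubes~\cite{KBS26}. As far as we know, no sharp transition has been proved on $\Z^3$ for a non-abelian notion of filling.

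The disk problem is dual to entanglement percolation~\cite{AG91,GH00,Hol00,GH10}. Duncan, Schweinhart, and Sivakoff~\cite{DSS25} proved an area law for contractibility beyond one entanglement threshold and a perimeter law beyond another. They also found an intermediate regime where large surfaces exist but have many handles. Their transition is sharp if the two thresholds coincide, which is not known; see~\cite{DSS25b} for a related result in the plane. The difficulty is that arbitrarily many clusters can be entangled although no proper subcollection of them is.

In this article we filter the fundamental group by its lower central series and prove, with no unproved hypothesis, that every stage has its own sharp transition. All of these transitions lie in the intermediate regime of~\cite{DSS25}, except for the first, which is its left endpoint. We do not settle the question for disks themselves.

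Our main tool is a notion of linking of order $k$ for spatial graphs. It is in the spirit of Milnor's invariants~\cite{Mil54,Fle07} and Dwyer's filtration~\cite{Dwy75,FT95}. Percolation of Borromean linking has been studied numerically in~\cite{FBK22}. We show that linking of order $k+1$ is generated by interactions among at most $k+1$ classes of order $k$. Exponential decay at one order therefore makes the next order almost local, and sharpness can be proved by induction.

\section{Main Results}

Let $P$ be the random complex consisting of all vertices and edges of $\Z^3$ and of each unit square (plaquette) independently with probability $p\in(0,1)$. Write $\mathbb{P}_p$ for its law. The dual bonds that cross the missing plaquettes form a bond percolation $B$ on $\Z^3+(1/2,1/2,1/2)$ with parameter $q=1-p$, whose law we write as $\Pb_q$. The space $\R^3\setminus B$ deformation retracts onto $P$~\cite{DKS20}. Distances and diameters are taken in the supremum norm, and $\Lambda_n=[-n,n]^3$.

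For a group $\pi$, let $\eps:\Q\pi\to\Q$ be the augmentation, which sums coefficients, and let $I$ be its kernel. We call a loop $\gamma$ in a connected space \emph{$k$-null} if $\gamma-1\in I^{k+1}$, where $\pi$ is the fundamental group. The $k$-null elements form a normal subgroup. By a theorem of Jennings and Hall~\cite[Chapter 11]{Pas77}, $\gamma$ is $k$-null exactly when it is trivial in every torsion-free nilpotent quotient of $\pi$ of class at most $k$. Equivalently, some multiple of $\gamma$ bounds a map of a grope of class $k+1$~\cite{FT95}. For $k=1$ this is a surface. For $k=2$ it is a surface in which one curve on each handle bounds a further surface. A contractible loop is $k$-null for every $k$. Let $U^k_\gamma$ be the event that $\gamma$ is $k$-null in $P$.

Following~\cite{DSS25}, a graph is \emph{entangled} if no sphere in its complement separates it. Let $p_c^m$ be the critical bond parameter when two vertices are joined whenever they lie in an open entangled graph with at most $m$ edges, and let $p_c^{\lim}=\lim_m p_c^m$. This limit is positive~\cite{Hol00}. The area law for disks in~\cite{DSS25} holds for $p<1-p_c^{\lim}$.

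\begin{theorem}\label{thm:main}
There is a strictly increasing sequence
\[1-p_c(\Z^3)=p_1<p_2<p_3<\cdots<1-p_c^{\lim}\]
with the following property. For each $k\geq 1$ and each $p<p_k$ there is an $\alpha_k(p)\in(0,\infty)$, and for rectangular loops $\gamma$ in a lattice plane
\[
\log\mathbb{P}_p(U^k_\gamma)
\begin{cases}
\sim-\alpha_k(p)\Area(\gamma) &\qquad p<p_k\\
=-\Theta(\Per(\gamma)) &\qquad p>p_k
\end{cases}
\]
as both dimensions of $\gamma$ tend to $\infty$.
\end{theorem}

In particular, if $p_k<p<p_{k+1}$ then a large square loop conditioned to be $k$-null fails to be $(k+1)$-null with high probability.

We now describe the dual model. Let $G$ be a finite piecewise-linear graph in $S^3$, let $\pi=\pi_1(S^3\setminus G)$, and regard $A_k=\Q\pi/I^k$ as a local system on $S^3\setminus G$. By Alexander duality, winding numbers identify $H_2(S^3\setminus G;\Q)$ with the rational functions on the set of components of $G$, modulo constants. We call such a function \emph{$k$-admissible} if its class is in the image of
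\[\eps_*:H_2(S^3\setminus G;A_k)\to H_2(S^3\setminus G;\Q).\]
Two points of $G$ are in the same \emph{$k$-class} if every $k$-admissible function takes the same value on them, and $G$ is \emph{$k$-linked} if it has only one $k$-class. Thus $1$-linked means connected, the $2$-classes are obtained by joining components that contain cycles with nonzero linking number, and the Borromean rings are $3$-linked but not $2$-linked.

\begin{prop}\label{prop:structure}
Let $G$ be a finite graph in $S^3$ and let $k\geq1$.
\begin{enumerate}
\item A function is $k$-admissible if and only if it is constant on each $k$-class. Each $k$-class is itself a $k$-linked graph.
\item The partition into $(k+1)$-classes is the finest partition for which every $(k+1)$-linked union of at most $k+1$ of the $k$-classes lies in one part.
\item If a loop is not $k$-null in $S^3\setminus G$, then it is not $k$-null in the complement of some union of at most $k$ of the $k$-classes.
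\end{enumerate}
\end{prop}

Two vertices of $B$ are in the same \emph{$k$-cluster} if some finite $k$-linked subgraph of $B$ contains both. Let $q_k$ be the supremum of the $q$ for which the diameter of the $k$-cluster of a vertex has an exponential tail. Classical sharpness gives $q_1=p_c(\Z^3)$~\cite{Gri99}. The points in Theorem~\ref{thm:main} are $p_k=1-q_k$. The next theorem shows that the analogue of the conjectured equality of thresholds in~\cite{DSS25} holds at every finite order.

\begin{theorem}\label{thm:perc}
For every $k\geq1$ we have $0<q_{k+1}<q_k$. If $q>q_k$, then for some $m$ the open $k$-linked graphs of diameter at most $m$ already form an infinite cluster, and there is a $c>0$ so that for all large $L$
\begin{equation}\label{eq:surface}
\Pb_q(\text{no infinite $k$-cluster meets }\Lambda_L)\leq e^{-cL^2}.
\end{equation}
\end{theorem}

\section{Outline}

Section~\ref{sec:topology} is deterministic and proves Proposition~\ref{prop:structure}. In Section~\ref{sec:perim} we deduce the perimeter law for $q<q_k$. In Section~\ref{sec:area} we show that~\eqref{eq:surface} implies the area law, and then prove~\eqref{eq:surface}. The uses of positive association and subadditivity follow~\cite{ACCFR83}. We remove large interactions by an interpolation modeled on~\cite{DGRS23}, and treat the resulting finite-range model by adapting the methods of~\cite{DRT19} and~\cite{DERST26}. In Section~\ref{sec:strict} we prove $q_{k+1}<q_k$ by a version of the enhancement method of~\cite{AG91}, and complete the proofs of the theorems.

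\section{Linking of Finite Order}\label{sec:topology}

Let $M$ be the complement in $S^3$ of an open regular neighborhood of $G$. Each component $C$ of $G$ gives a boundary surface $\partial_C$, and a function $a=(a_C)$ corresponds to the class $\sum_C a_C[\partial_C]$. Let $\pi_C\subset\pi$ be the image of $\pi_1(\partial_C)$ along a fixed path to the basepoint. The following facts are immediate from the definition.
\begin{itemize}
\item A $(k+1)$-admissible function is $k$-admissible, so each $k$-class lies in a $(k+1)$-class.
\item The restriction of a $k$-admissible function to a subgraph is $k$-admissible, so a $k$-linked subgraph lies in a single $k$-class.
\item Local systems are trivial on a sphere, so the indicator of one side of a sphere in $S^3\setminus G$ is $k$-admissible. Hence $k$-linked graphs are entangled.
\end{itemize}

Fix a spanning forest of $G$. For each edge $e$ outside the forest, choose a meridian $m_e\in\pi_C$, where $C$ contains $e$. We call the elements $x_e=m_e-1$ \emph{letters} and their products \emph{words}. The letters form a basis of $I/I^2=H_1(M;\Q)$, so $A_k$ is spanned by the words of length less than $k$. Set
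\[Q_k=(I/I^k)\otimes_{A_k}(I/I^k).\]
A word of length at least two defines an element of $Q_k$, by placing the tensor sign between any two of its letters. These words span $Q_k$, and those of length greater than $k$ vanish.

If $K$ is a union of components, deleting $K$ from $G$ divides $\pi$ by the normal closure of the $m_e$ with $e\subset K$. The kernel of the induced map on $A_k$ or on $Q_k$ is therefore the span of the words containing a letter from $K$. In either space we denote it by $N_K$.

Recall that for a local system $V$ on a connected complex $X$ with fundamental group $\pi$,
\begin{equation}\label{eq:H1}
H_1(X;V)=\ker(I\otimes_\pi V\to V),
\end{equation}
where a loop $g$ with an invariant coefficient $v$ corresponds to $(g-1)\otimes v$. The connecting homomorphism of $0\to I/I^k\to A_k\to\Q\to0$ thus gives a linear map $a\mapsto o_k(a)\in Q_k$, which vanishes exactly when $a$ is $k$-admissible. It commutes with passing to subgraphs. Its values lie in the kernel of the multiplication map $\mu$, so
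\begin{equation}\label{eq:central}
z\,o_k(a)=z\otimes\mu(o_k(a))=0\quad\text{and likewise}\quad o_k(a)\,z=0\qquad\text{for }z\in I.
\end{equation}

\subsection{Crossed Homomorphisms}

A crossed homomorphism is a map with $D(gh)=D(g)+gD(h)$. Their use to detect splittings of groups is classical~\cite{Dun79}.

\begin{lemma}\label{lem:crossed}
\begin{enumerate}
\item A function $a$ is $k$-admissible if and only if there are a crossed homomorphism $D:\pi\to A_k$ and elements $u_C\in A_k$ with $\eps(u_C)=a_C$ so that
\begin{equation}\label{eq:inner}
D(g)=(g-1)u_C
\end{equation}
for all components $C$ and all $g\in\pi_C$.
\item In that case there are also such $D$ and $u_C$ with values in $A_{k+1}$ for which~\eqref{eq:inner} holds when $g=m_e$ and $e\subset C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Poincar\'e--Lefschetz duality gives $H_2(M;V)\cong H^1(M,\partial M;V)$, naturally in $V$. A class on the right is represented by a crossed homomorphism together with trivializations~\eqref{eq:inner} on the boundary components. When $V=\Q$ the crossed homomorphism vanishes on meridians, hence everywhere, and the trivializations are the winding numbers up to a common sign and an additive constant. This proves (1).

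For (2), the obstruction to lifting $D$ to $A_{k+1}$ lies in $H^2(M;I^k/I^{k+1})$, where the coefficients carry the trivial action. Its restriction to $\partial M$ vanishes, because $D$ is a coboundary there. Since $H_2(\partial M)\to H_2(M)$ is onto, the obstruction is zero. Choose lifts of $D$ and of the $u_C$. The errors in~\eqref{eq:inner} at the $m_e$ lie in $I^k/I^{k+1}$, and we subtract from $D$ the homomorphism $\pi\to I^k/I^{k+1}$ that takes these values.
\end{proof}

In both parts $D$ takes values in $I$, since $\eps\circ D$ vanishes on meridians. Its linear extension $E$ satisfies $E(1)=0$ and
\begin{equation}\label{eq:E}
E(xy)=xE(y)+E(x)\eps(y).
\end{equation}
So $E$ preserves the powers of $I$ and defines an operator on $A_k$ or $A_{k+1}$.

\begin{lemma}\label{lem:algebra}
The $k$-admissible functions are exactly those that are constant on each $k$-class.
\end{lemma}

\begin{proof}
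Let $(D,u_C)$ and $(D',u'_C)$ be the data of Lemma~\ref{lem:crossed}(1) for $a$ and $a'$. By~\eqref{eq:E}, $E\circ D'$ is a crossed homomorphism, and on $\pi_C$ it equals
\[g\mapsto(g-1)\bigl(E(u'_C)+a'_Cu_C\bigr).\]
The second factor has augmentation $a_Ca'_C$, so $aa'$ is $k$-admissible. The admissible functions therefore form a unital algebra of functions on a finite set. Such an algebra consists of all functions constant on the parts of a partition.
\end{proof}

\subsection{Counting Blocks}

For a union of components $K$ and a word $w$, let $t_K(w)$ be the number of maximal blocks of consecutive letters of $w$ that come from $K$. Words satisfy relations, so it is not obvious that any linear operator sees this number. We construct one from a double derivation in the sense of~\cite{VdB08}.

\begin{lemma}\label{lem:T}
Let $K$ be a union of $k$-classes. On each of $A_{k+1}$, $Q_{k+1}$, and $Q_k$ there is a linear operator $T_K$ so that, for every word $w$, the difference $T_Kw-t_K(w)w$ is a linear combination of longer words containing all the letters of $w$. On $Q_k$ we also have $T_K\,o_k(1_C)=0$ for every component $C$ outside $K$.
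\end{lemma}

\begin{proof}
Let $a=1_K$ and $A=A_n$, where $n=k$ or $n=k+1$. Take $D$ and $u_C$ from the corresponding part of Lemma~\ref{lem:crossed}. Let $J_C$ be the span of the elements $g-1$, where $g$ ranges over $\pi_C$ if $n=k$ and over the $m_e$ with $e\subset C$ if $n=k+1$.

Put $W_j=\sum_{b+c=j}I^b\otimes I^c\subset A\otimes A$, and make $(A\otimes A)/W_n$ a bimodule by $x(f\otimes h)y=xf\otimes hy$. The linear map with $\Delta(g)=g\otimes g^{-1}$ satisfies $\Delta(gx)=g\Delta(x)g^{-1}$. It therefore sends $I^j$ into $W_j$ and is defined on $A$. Set $\delta(g)=\Delta(D(g))g$ and extend linearly. The crossed homomorphism identity gives
\[\delta(xy)=\delta(x)y+x\delta(y).\]
Since $\delta(I)\subset W_1$, we get $\delta(I^j)\subset W_j$, so $\delta$ is also defined on $A$. Note that $(1\otimes\eps)\delta=E$. Define
\[E^*=(\eps\otimes1)\delta,\qquad T=\mu(E\otimes1)\delta.\]
These operators on $A$ preserve the powers of $I$. The Leibniz rule and~\eqref{eq:E} give
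\begin{equation}\label{eq:product}
\begin{aligned}
E^*(xy)&=E^*(x)y+\eps(x)E^*(y),\\
T(xy)&=T(x)y+xT(y)+E(x)E^*(y).
\end{aligned}
\end{equation}
For $x\in J_C$, equation~\eqref{eq:inner} gives $\delta(x)=x\Delta(u_C)-\Delta(u_C)x$. Put $u=u_C$, $u^*=(\eps\otimes1)\Delta(u)$, and $v=\mu(E\otimes1)\Delta(u)$. Then
\begin{equation}\label{eq:letters}
E(x)=xu,\qquad E^*(x)=-u^*x,\qquad T(x)=x(v+uu^*)-vx,
\end{equation}
where $\eps(u)=\eps(u^*)=a_C$ and $\eps(v)=0$.

For a word $w=x_1\cdots x_j$, the product rules give
\[T(w)=\sum_{s=1}^j x_1\cdots T(x_s)\cdots x_j+\sum_{s=1}^{j-1}x_1\cdots E(x_s)E^*(x_{s+1})\cdots x_j.\]
By~\eqref{eq:letters}, every term is obtained by inserting elements of $A$ into $w$. Let $a_s$ be the value of $a$ on the component of $x_s$. The scalar parts of the inserted elements contribute $w$ with coefficient $\sum a_s^2-\sum a_sa_{s+1}=t_K(w)$. Everything else is a combination of longer words containing the letters of $w$.

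On $Q_n$ define
\[T(x\otimes y)=T(x)\otimes y+x\otimes T(y)+E(x)\otimes E^*(y).\]
By~\eqref{eq:E} and~\eqref{eq:product} this takes the same value on $xz\otimes y$ and $x\otimes zy$, so it is well defined. It acts on words by the formula above.

Finally, let $n=k$. For $\rho=x\otimes y$ with $x,y\in J_C$, equation~\eqref{eq:letters} gives $T\rho=\rho(v+uu^*)-v\rho$. By naturality for $\partial_C\to M$, the element $o_k(1_C)$ is a sum of such tensors. So~\eqref{eq:central} gives $T\,o_k(1_C)=a_C^2\,o_k(1_C)$, which is zero when $C$ is outside $K$.
\end{proof}

The operator $T_K$ preserves every subspace $N_{K'}$. It is invertible on $N_K$: filter $N_K$ by the length of its spanning words, and note that each graded piece is spanned by eigenvectors with positive eigenvalues.

\begin{lemma}\label{lem:brunnian}
Let $G=K_1\sqcup\dots\sqcup K_r$, where each $K_i$ is a union of $k$-classes. Then $\bigcap_iN_{K_i}=0$ in $A_{k+1}$ if $r>k$, and in $Q_{k+1}$ if $r>k+1$.
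\end{lemma}

\begin{proof}
Each $T_{K_i}$ preserves the intersection and is injective on it, so the same holds for $T_{K_1}\cdots T_{K_r}$. A nonzero word has fewer than $r$ letters, so some $t_{K_i}$ vanishes on it. The product therefore sends every word to a combination of longer words, and is nilpotent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
(1) The first statement is Lemma~\ref{lem:algebra}. Let $K$ be a $k$-class and let $K'=G\setminus K$. Take a $k$-admissible function $b$ for the graph $K$, and extend it by zero to $G$. Then $o_k(b)$ vanishes when $K'$ is deleted, so it lies in $N_{K'}$. It is also killed by $T_{K'}$, which is injective there. Hence $b$ is $k$-admissible for $G$ and is constant on $K$.

(2) Each part of the partition described in the statement lies in a $(k+1)$-class. Conversely, suppose that $a$ is constant on these parts but not $(k+1)$-admissible. Let $G'=K_1\sqcup\dots\sqcup K_r$ be a minimal union of $k$-classes on which $o_{k+1}(a)\neq0$. By (1) and restriction, the $K_i$ are also the $k$-classes of $G'$. Minimality puts $o_{k+1}(a|_{G'})$ in every $N_{K_i}$, so $r\leq k+1$ by Lemma~\ref{lem:brunnian}. By (1), each $(k+1)$-class of $G'$ is a $(k+1)$-linked union of at most $k+1$ of the $K_i$, so $a$ is constant on it. Then $a|_{G'}$ is $(k+1)$-admissible, a contradiction.

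(3) Take a minimal union of $k$-classes for which $\gamma-1\neq0$ in $A_{k+1}$, and apply Lemma~\ref{lem:brunnian} in the same way.
\end{proof}

\subsection{Arcs and Milnor's Link}

The next two lemmas are needed only in Section~\ref{sec:strict}.

\begin{lemma}\label{lem:arc}
Let $G'$ be obtained from $G$ by adding an arc whose endpoints lie in different $k$-classes. Then the $k$-classes of $G'$ are obtained by merging those two classes along the arc and leaving the others unchanged.
\end{lemma}

\begin{proof}
The exterior $M$ is obtained from the exterior $M'$ of $G'$ by attaching a $2$-handle along a meridian $m$ of the arc. Let $I'$ be the augmentation ideal for $M'$. We show by induction that $m-1\in(I')^j$ for $j\leq k+1$. This is trivial for $j=1$. If it holds for some $j\leq k$, then $M$ and $M'$ have the same algebra $A_j$, and there is an exact sequence of right $A_j$-modules
\[H_2(M';A_j)\to H_2(M;A_j)\xrightarrow{\ \phi\ }A_j\to H_1(M';A_j).\]
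Up to sign, $\eps(\phi(z))$ is the difference of the winding numbers of $\eps_*z$ at the ends of the arc. Let $z_0$ lift the indicator of the $k$-class of one end. Then $\phi(z_0)$ is a unit, so $\phi$ is onto and the last map is zero. By~\eqref{eq:H1}, $m-1$ vanishes in $I'\otimes A_j=I'/(I')^{j+1}$.

Now take $j=k$. If $z$ lifts a $k$-admissible function with equal values at the two ends, then $z-z_0\phi(z_0)^{-1}\phi(z)$ lifts the same function and comes from $M'$. So this function is $k$-admissible for $G'$. The converse holds by restriction.
\end{proof}

Milnor~\cite{Mil54} constructed a link $\mathcal{M}$ with $k+1$ components in which every proper sublink is trivial and one component $C_0$ represents an iterated commutator of the $k$ meridians of the others. For $k=1$ it is the Hopf link and for $k=2$ it is the Borromean rings.

\begin{lemma}\label{lem:milnor}
The link $\mathcal{M}$ is $(k+1)$-linked, and its $k$-classes are its components.
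\end{lemma}

\begin{proof}
No proper sublink with two or more components is entangled. By Proposition~\ref{prop:structure}(2) and induction, the $j$-classes are the components for all $j\leq k$.

Suppose that $1_{C_0}$ is $(k+1)$-admissible, and let $E$ be the operator on $A_{k+1}$ given by Lemma~\ref{lem:crossed}(1). It multiplies each nonempty word on the right by the element $u_C$ belonging to its last letter. So it descends to $A_{k+1}/N_{C_0}$, where it increases the length of words. A longitude $\lambda$ of $C_0$ satisfies $E(\lambda-1)=(\lambda-1)u_{C_0}$. The quotient is the truncated group algebra of a free group, in which $\lambda-1$ is a nonzero element of $I^k$. There the left side is zero and the right side is $\lambda-1$, a contradiction. The $(k+1)$-class of $C_0$ thus has at least two components. It is entangled by Proposition~\ref{prop:structure}(1), so it is all of $\mathcal{M}$.
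\end{proof}

\section{Perimeter Law}\label{sec:perim}

To show that a loop is $k$-null in $P$ we must work with a wired boundary condition. Let $G_N$ be the image of $(B\cap\Lambda_N)\cup\partial\Lambda_N$ in $\Lambda_N/\partial\Lambda_N\cong S^3$. This is a finite graph whose complement is the part of $\R^3\setminus B$ in the interior of $\Lambda_N$. We first check that the boundary has only a short-range effect.

\begin{lemma}\label{lem:wired}
Suppose that every $k$-cluster of $B$ meeting $\Lambda_N$ has diameter at most $\ell$, where $\ell$ is a positive integer. Set $n_j=N-j(k+2)\ell$. For $j\leq k$, every $j$-class of $G_N$ that meets $\Lambda_{n_j}$ is contained in a $j$-cluster of $B$.
\end{lemma}

\begin{proof}
This is clear for $j=1$. Assume it for $j-1$. Let $K$ be a $j$-cluster of $B$ meeting $\Lambda_{n_j}$, so that $K\subset\Lambda_{n_j+\ell}$. Let $G'$ be a $j$-linked union of at most $j$ of the $(j-1)$-classes of $G_N$, and suppose that it meets $K$. There are more than $k\ell$ spheres $\partial\Lambda_n$ with $n$ an integer in $[n_j+\ell,n_{j-1}]$. By induction each $(j-1)$-class meets at most $\ell$ of them, so one of them misses $G'$. Since $G'$ is entangled, it lies inside that sphere. It is therefore a $j$-linked subgraph of $B$, and lies in $K$. The claim follows from Proposition~\ref{prop:structure}(2).
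\end{proof}

\begin{prop}\label{prop:perim}
If $0<q<q_k$, then $\log\mathbb{P}_p(U^k_\gamma)=-\Theta(\Per(\gamma))$.
\end{prop}

\begin{proof}
A $k$-null loop is a rational boundary, so each of its edges lies in a plaquette of $P$. This has probability at most $e^{-c\Per(\gamma)}$.

For the lower bound, let $F_x$ be the event that for each $d\geq1$ no open $k$-linked graph of diameter $d$ comes within distance $2kd$ of the point $x\in\Z^3$. This is an intersection over $d$ of events that are decreasing in $B$. Each has positive probability, and their complements have summable probabilities because $q<q_k$. By Harris' inequality $\Pb_q(F_x)=c>0$, and the event $F=\bigcap_{x\in\gamma\cap\Z^3}F_x$ has probability at least $c^{\Per(\gamma)}$. We show that $U^k_\gamma$ holds almost surely on $F$.

Almost surely, the hypothesis of Lemma~\ref{lem:wired} holds with $\ell=\lceil\sqrt N\rceil$ for all large $N$. Take such an $N$ with $\gamma$ in the interior of $\Lambda_{N/4}$. If $\gamma$ is not $k$-null in $P$, then it is not $k$-null in $S^3\setminus G_N$. By Proposition~\ref{prop:structure}(3), it is not contractible in the complement of some union $G'$ of at most $k$ of the $k$-classes of $G_N$. By Lemma~\ref{lem:wired}, some sphere $\partial\Lambda_n$ with $N/4\leq n\leq N/2$ misses $G'$, and the classes inside it are $k$-linked subgraphs of $B$. Isolated vertices do not affect the fundamental group, so we discard them.

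Enclose each remaining class inside the sphere in its bounding box, and repeatedly replace two intersecting boxes by their common bounding box. We end with disjoint boxes in the interior of $\Lambda_n$. If the largest class in one of them has diameter $d$, then that box has diameter at most $kd$, so on $F$ it misses $\gamma$. The complement of finitely many disjoint closed boxes in an open cube is simply connected. Hence $\gamma$ is contractible in the complement of $G'$, a contradiction.
\end{proof}

\section{Area Law}\label{sec:area}

\begin{prop}\label{prop:area}
If~\eqref{eq:surface} holds at $q=1-p$, then there is an $\alpha\in(0,\infty)$ so that $\log\mathbb{P}_p(U^k_\gamma)\sim-\alpha\Area(\gamma)$.
\end{prop}

\begin{proof}
Let $f(a,b)=-\log\mathbb{P}_p(U^k_\gamma)$ for an $a\times b$ loop. When a rectangle is cut in two, its boundary is a product of conjugates of the two smaller boundaries. By Harris' inequality $f$ is subadditive in each variable. As in~\cite{ACCFR83}, it follows that $f(a,b)/ab$ converges to its infimum $\alpha\leq-\log p$. We must show that $\alpha>0$.

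Fix $\delta>\alpha$ and choose $a$ with $f(a,a)<\delta a^2$. The relation $\gamma-1\in I^{k+1}$ involves only finitely many loops and homotopies. So there is an $h$ such that, with probability at least $e^{-\delta a^2}$, the boundary of an $a\times a$ square is $k$-null in the part of $P$ within distance $h$ of the square. Let $n$ be a large multiple of $a$ and tile $\partial\Lambda_n$ by such squares $S_i$, with coherently oriented boundaries $\gamma_i$. With probability at least $e^{-24\delta n^2}$, the event just described holds for all of them. Suppose that it does.

Let $G\subset B$ be a finite graph and restrict its local system $A_k$ to $P$. The monodromy around each $\gamma_i$ is trivial, and these loops normally generate the fundamental group of the grid $\bigcup_i\gamma_i$. Hence $A_k$ has a flat section $s$ over the grid with $\eps(s)=1$. The twisted cycles $\gamma_i\otimes s$ sum to zero. By~\eqref{eq:H1}, each of them bounds a twisted chain $c_i$ in $P$ within distance $h$ of $S_i$, because $I^{k+1}\otimes_\pi A_k$ maps to zero in $I\otimes_\pi A_k$. So $\sum_ic_i$ is a twisted $2$-cycle. Its augmentation differs from $\partial\Lambda_n$ by cycles supported in the boxes within distance $h$ of the $S_i$. It therefore has winding number one on $\Lambda_{n-h-1}$ and zero outside $\Lambda_{n+h}$. No $k$-class of $G$ meets both regions.

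Since $G$ was arbitrary, no infinite $k$-cluster meets $\Lambda_{n-h-1}$. By~\eqref{eq:surface} we have $e^{-24\delta n^2}\leq e^{-c(n-h-1)^2}$. Letting $n\to\infty$ and then $\delta\downarrow\alpha$ gives $\alpha\geq c/24$.
\end{proof}

The rest of the paper concerns bond percolation only. We translate the dual lattice to $\Z^3$, let $\Lambda_n$ denote a set of vertices, and write $\Lambda_n(z)=z+\Lambda_n$. For a set of vertices $X$, let $X^{+j}$ be the set of vertices within distance $j$ of $X$.

\subsection{Pieces and Rare Events}\label{sec:pieces}

Set $q_0=1$. We fix $k\geq1$ and make the inductive assumption that
\begin{equation}\label{eq:induction}
q_k<q_{k-1}.
\end{equation}
This holds for $k=1$, and Section~\ref{sec:strict} derives the next case from it. Fix $\bar q\in(q_k,q_{k-1})$.

A \emph{piece} is a single edge if $k=1$. For $k\geq2$ it is a finite $k$-linked subgraph of the lattice, with at least one edge, that is a union of at most $k$ graphs that are $(k-1)$-linked. Pieces are entangled, so they have no isolated vertices. A \emph{chain} is a sequence of open pieces in which consecutive pieces share a vertex. We write $x\lra y$ if $x=y$ or a chain joins $x$ and $y$. By Proposition~\ref{prop:structure}, the classes of this relation are the $k$-clusters.

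A piece of diameter $r$ meets $r$ parallel planes at half-integer heights, since otherwise a sphere would separate it. For $k\geq2$, one of its $(k-1)$-linked parts therefore has diameter at least $r/k$. As $\bar q<q_{k-1}$, there are $c_0,C>0$ with
\begin{equation}\label{eq:tail}
\Pb(\text{$z$ lies in an open piece of diameter at least $r$})\leq Ce^{-c_0r}
\end{equation}
whenever the edges are independent with parameters at most $\bar q$.

Let $\psi_L(q)$ be the probability that a chain of pieces of diameter at most $L$ joins $0$ to $\Lambda_L^c$. This event depends only on the edges in $\Lambda_{2L}$.

\begin{lemma}\label{lem:criterion}
We have $q_k>0$, and $\psi_L(q_k)\geq L^{-7}$ for all large $L$.
\end{lemma}

\begin{proof}
The function $\psi_L$ is continuous and vanishes at $0$. It therefore suffices to show that if $L$ is large, $q\leq\bar q$, and $\psi_L(q)\leq L^{-7}$, then $k$-clusters have exponential tails at $q$.

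For $\|y\|>L$, let $g(y)$ be the probability that $0$ is joined to $y$ by a chain all of whose pieces meet $\Lambda_L$. Either $\|y\|\leq2L$ and all of these pieces have diameter at most $L$, or one of them has diameter at least $\|y\|/2$. By~\eqref{eq:tail},
\[g(y)\leq L^{-7}1_{\{\|y\|\leq2L\}}+CL^3e^{-c_0\|y\|/2}.\]
Hence $\sum_{\|y\|>L}\sqrt{g(y)}\,e^{\|y\|/L}\leq1/2$ once $L$ is large, uniformly in $q$.

In a shortest chain from $0$ to $\Lambda_n^c$, nonconsecutive pieces are disjoint. List its starting point, one common vertex of each consecutive pair of pieces, and its endpoint. Put $y_0=0$, and let $y_i$ be the first vertex of the list after $y_{i-1}$ that is outside $\Lambda_L(y_{i-1})$. The last such vertex $y_s$ has norm at least $n-L$. The segments of the chain between the $y_i$ with odd index are disjoint, and so are those with even index. Apply the BK inequality~\cite{Gri99} to each family and take the geometric mean. A given sequence then occurs with probability at most $\prod_i\sqrt{g(y_i-y_{i-1})}$. Summing over sequences gives $\Pb_q(0\lra\Lambda_n^c)\leq2e^{-(n-L)/L}$.
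\end{proof}

Put $\kappa=c_0/100$. Near $q_k$, connecting two given points is much cheaper than creating a large piece.

\begin{lemma}\label{lem:bridge}
There are $q^-\in(0,q_k)$, $m_0$, and $c>0$ with the following property. If $r\geq m_0$ and $x,y\in\Lambda_{2r}$, then with $\Pb_{q^-}$-probability at least $ce^{-\kappa r}$, a chain of pieces of diameter at most $m_0$ joins $x$ to $y$ inside $\Lambda_{3r}$.
\end{lemma}

\begin{proof}
Take $L$ large. By Lemma~\ref{lem:criterion} and symmetry, some vertex with first coordinate $b\in(L,2L]$ is joined to $0$ inside $\Lambda_{2L}$, by pieces of diameter at most $L$, with $\Pb_{q_k}$-probability at least $L^{-7}(5L)^{-3}$. Reflect in the plane with first coordinate $b$ and apply Harris' inequality. Then $0$ is joined to $(2b,0,0)$ inside $\Lambda_{6L}$, by such pieces, with probability greater than $e^{-\kappa L/6}$. This remains true at some $q^-<q_k$. We can travel from $x$ to $y$ within $\Lambda_{2r}$ using at most $6r/L$ steps of length $2b$ in coordinate directions and at most $12L$ single edges. Harris' inequality gives the claim with $m_0=6L$.
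\end{proof}

The next lemma bounds the effect of a rare local event by a variance. We use it both to truncate the model and to prove the strict inequalities. Let the edges be independent with parameters at least $q^-$. Form chains from any family of finite graphs that contains all pieces of diameter at most $m_0$, and let $\mathcal{A}$ be the event that $0$ is joined to a given set $Z$. For a vertex $z$ and $r\geq m_0$, let $\mathcal{R}(z,r)$ be the event that both $0$ and $Z$ are joined to $\Lambda_{2r}(z)$ by chains, possibly empty, that avoid $\Lambda_r(z)$. Let $f$ be the conditional probability of $\mathcal{A}$ given the edges not contained in $\Lambda_{3r}(z)$, and set $V(z,r)=\mathbf{E}[f(1-f)]$.

\begin{lemma}\label{lem:rare}
If $\mathcal{J}$ is an increasing event depending only on the edges in $\Lambda_r(z)$, then
\[\Pb\bigl(\mathcal{J}\cap\mathcal{R}(z,r)\cap\mathcal{A}^c\bigr)\leq Cr^6e^{\kappa r}\,\Pb(\mathcal{J})\,V(z,r).\]
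\end{lemma}

\begin{proof}
The event $\mathcal{R}=\mathcal{R}(z,r)$ does not depend on the edges in $\Lambda_r(z)$. Harris' inequality for those edges bounds the left side by $\Pb(\mathcal{J})\Pb(\mathcal{R}\cap\mathcal{A}^c)$.

Now condition on the edges not contained in $\Lambda_{3r}(z)$. The event $\mathcal{R}$ is a union of increasing events, indexed by the endpoints $x,y\in\Lambda_{2r}(z)$ of the two chains. Each of these implies $\mathcal{A}$ if $x$ and $y$ are joined inside $\Lambda_{3r}(z)$. By Lemma~\ref{lem:bridge} and Harris' inequality, the conditional probability of $\mathcal{R}$ is at most $Cr^6e^{\kappa r}f$. That of $\mathcal{A}^c$ is $1-f$. To finish, use $\min(f,1-f)\leq2f(1-f)$.
\end{proof}

Write $\Inf_e$ for the probability that $e$ is pivotal for $\mathcal{A}$. The Efron--Stein inequality gives
\begin{equation}\label{eq:poincare}
V(z,r)\leq\sum_{e\subset\Lambda_{3r}(z)}\Inf_e.
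\end{equation}
Applied conditionally and combined with Russo's formula, it also shows that $f'\geq4f(1-f)$ when all the parameters in $\Lambda_{3r}(z)$ increase at unit speed. So raising those parameters by $t\leq1/2$ raises $\Pb(\mathcal{A})$ by at least $tV(z,r)$.

\subsection{Truncation}

The \emph{$m$-model} is the model in which only pieces of diameter at most $m$ are used.

\begin{prop}\label{prop:truncation}
For every $q>q_k$ there is an $m$ so that the $m$-model has an infinite cluster at $q$.
\end{prop}

\begin{proof}
We may assume $q<\bar q$. Fix $q'\in(q_k,q)$ and a large $m\geq m_0$. For $L>m$, let $\mathcal{A}=\{0\lra\Lambda_L^c\}$. Start with all parameters equal to $q_k$, and with the family of pieces that either have diameter at most $m$, or meet $\Lambda_L$ and have diameter at most $L$. By Lemma~\ref{lem:criterion}, $\Pb(\mathcal{A})\geq L^{-7}$ for large $L$.

For $r=L,L-1,\dots,m+1$, and for each $z\in\Lambda_L$ in turn, remove from the family the pieces of diameter $r$ that contain $z$. Then raise the parameters in $\Lambda_{3r}(z)$ by $t_r=C_1r^6e^{(\kappa-c_0)r}$. The total increase at any edge is at most $\sum_{r>m}(7r)^3t_r$, which is less than $q'-q_k$ if $m$ is large. In particular~\eqref{eq:tail} applies throughout.

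Suppose that a removal destroys $\mathcal{A}$. Then one of the removed pieces is open, which is an increasing event $\mathcal{J}$ in $\Lambda_r(z)$. All pieces in the family have diameter at most $r$. So by following a chain from each end until it first meets $\Lambda_r(z)$, we see that $\mathcal{R}(z,r)$ holds for the reduced family. By Lemma~\ref{lem:rare} and~\eqref{eq:tail}, the loss of probability is at most $t_rV(z,r)$ for a suitable constant $C_1$. Raising the parameters recovers this loss. We conclude that $\theta_L(q')\geq L^{-7}$ for all large $L$, where $\theta_n$ is the probability of $\{0\lra\Lambda_n^c\}$ in the $m$-model.

It remains to show that the $m$-model is sharp, which we do as in~\cite{DRT19}. For $1\leq j\leq n$, a chain from $0$ to $\Lambda_n^c$ has a vertex in the shell $\Sigma_j=\{j\leq\|x\|\leq j+m\}$. We can thus decide whether such a chain exists by exploring from $\Sigma_j$ along pieces that meet $\Lambda_n$. This reveals only edges within distance $m$ of a vertex joined to $\Sigma_j$. If $j$ is uniform, each edge is revealed with probability at most $Cn^{-1}\sum_{i<n}\theta_i$. The OSSS inequality~\cite{OSSS05} bounds the variance of an increasing event by the sum over edges of revealment times influence. With Russo's formula and $1-\theta_n\geq(1-\bar q)^6$, it gives
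\[\theta_n'\geq c\,\frac{n}{\sum_{i<n}\theta_i}\,\theta_n\qquad\text{on }[q_k,\bar q].\]
By~\cite[Lemma 3.1]{DRT19}, such a family of inequalities implies that there is a point in the interval below which $\theta_n$ decays exponentially and above which $\lim_n\theta_n>0$. That point is at most $q'$.
\end{proof}

\subsection{A Bound of Surface Order}

In this subsection all chains belong to a fixed $m$-model. We adapt the argument of Diskin, Easo, Radhakrishnan, Sudakov, and Tassion~\cite{DERST26} to finite range. Fix parameters $s_0<s_1<s_2<s_3<1$ so that the $m$-model has an infinite cluster at $s_0$.

\begin{lemma}\label{lem:touches}
For every $\beta\in(0,1)$ there is a $c>0$ with the following property. Let $S\supset\Lambda_L$ be finite and let $1\leq t\leq cL^2$ be an integer. With $\Pb_{s_2}$-probability at least $(1-\beta)^t$, at least $t$ vertices of $S^{+4m}\setminus S$ are joined to infinity by chains that avoid $S$.
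\end{lemma}

\begin{proof}
Put $S'=S^{+2m}$ and $U=\Z^3\setminus S'$. For $z\in U$, let $O_r(z)$ be the nearest-neighbor component of $z$ in $\Lambda_r(z)\cap U$. We use the following independent variables.
\begin{itemize}
\item A configuration $\omega$ with law $\Pb_{s_1}$.
\item At each $x\in U$, a \emph{plug} with probability $\eta$. It opens all edges in $\Lambda_{2m}(x)$.
\item At each $z\in U$, a \emph{seed} with probability $\eta'$. It opens all edges in $\Lambda_{2m}(x)$ for all $x\in O_r(z)$.
\end{itemize}
Plugs and seeds open no edge meeting $S$. Each edge is affected by boundedly many of them. So the union of all open edges is dominated by $\Pb_{s_2}$, provided that $\eta$ is small and that $\eta'$ is small in terms of $r$. Choose, in this order, $\eta$, an integer $y$, a number $\delta>0$, a radius $r$, $\eta'$, and an integer $\ell$, so that $\Pb_{s_0}(\Lambda_{r-1}\lra\infty)\geq1-\delta^2$ and
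\begin{equation}\label{eq:failure}
(1-\eta)^y+\delta(1-s_0/s_1)^{-6y}+\delta+(1-\eta')^\ell\leq\beta.
\end{equation}

Fix a large $N$. We grow a set $K\subset U$, starting from $K=\Lambda_N^c$. Every vertex of $K$ will be joined to $\Lambda_N^c$ by a chain avoiding $S$. At each time we will have revealed only edges of $\omega$ in $K^{+m}$, only plugs in $K$, and $\ell$ seeds for each completed step. A \emph{touch} is a vertex of $K$ within distance $m+1$ of $S'$. While there are fewer than $t$ touches, we describe a step that creates a new one with conditional probability at least $1-\beta$.

Let $W=U\setminus K^{+m}$, a set whose edges are unrevealed. For $O\subset U$, let $\mathcal{C}(O)$ be the set of vertices joined to $O\cap W$ by $\omega$-chains inside $W$. Define
\[\mathcal{E}_1(O)=\{O\cup\mathcal{C}(O)\text{ meets }K^{+2m}\},\qquad\mathcal{E}_2(O)=\{\mathcal{C}(O)\text{ meets }(S')^{+m}\}.\]
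These events are increasing in $\omega$ and in $O$. Take $O=O_{r-1}(z)$. If $O$ meets $K^{+m}$, then $\mathcal{E}_1$ is certain. If it does not and $O\neq\Lambda_{r-1}(z)$, then $O$ has a vertex adjacent to $S'$ and $\mathcal{E}_2$ is certain. In the remaining case, any chain from $O$ to infinity leaves $W$, and this forces one of the two events. By Harris' inequality, one of them therefore has $\Pb_{s_0}$-probability at least $1-\delta$.

Consider the $(2L+1)^2$ vertical paths above $\Lambda_L$ that descend from height $N+1$ and stop just before $S'$. At most $(2m+1)^2t$ of them end in $K^{+m}$, because such an endpoint is within distance $m$ of a touch. At most $\ell t$ contain a vertex whose seed has been revealed. If $c$ is small, at least $\ell$ paths remain. On each of them, $\mathcal{E}_1(O_{r-1}(z))$ is certain at the top vertex and $\mathcal{E}_2(O_{r-1}(z))$ is certain at the bottom vertex. Since $O_{r-1}(z')\subset O_r(z)$ for neighbors $z,z'$, each path contains a vertex $z$ at which both $\mathcal{E}_1(O_r(z))$ and $\mathcal{E}_2(O_r(z))$ have $\Pb_{s_0}$-probability at least $1-\delta$.

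Reveal the seeds at $\ell$ such vertices. The step fails if none is present. Otherwise let $O=O_r(z)$ for the first one present, explore $\mathcal{C}=\mathcal{C}(O)$, and reveal the plugs in $\mathcal{C}$. The step succeeds if $\mathcal{E}_2(O)$ holds and, in addition, either $O$ meets $K^{+2m}$ or some vertex of $\mathcal{C}\cap K^{+2m}$ has a plug. In that case $\mathcal{C}$ is joined to $K$ and contains a new touch, and we add it to $K$.

Suppose that $O$ misses $K^{+2m}$, and let $Y=|\mathcal{C}\cap K^{+2m}|$. Thin $\omega$ independently to parameter $s_0$. If this closes the at most $6Y$ edges at those $Y$ vertices, then $\mathcal{E}_1(O)$ fails. Hence $\Pb(Y\leq y)(1-s_0/s_1)^{6y}\leq\delta$. The probability that the step fails is therefore bounded by the left side of~\eqref{eq:failure}.

With probability at least $(1-\beta)^t$ we obtain $t$ touches. They lie in the finite set $S^{+4m}$, so letting $N\to\infty$ completes the proof.
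\end{proof}

\begin{prop}\label{prop:surface}
There is a $c>0$ so that for all large $L$, the $\Pb_{s_3}$-probability that no infinite cluster of the $m$-model meets $\Lambda_L$ is at most $e^{-cL^2}$.
\end{prop}

\begin{proof}
Let $\omega$ have law $\Pb_{s_2}$. Independently \emph{mark} each vertex $x$ with probability $\eta$, and declare all vertices of $\Lambda_{5m}(x)$ to be joined if $x$ is marked. For small $\eta$, connectivity in this model is dominated by connectivity at $s_3$. Let $\mathcal{C}$ be the set of vertices joined to $\Lambda_L$, and let $\mathcal{K}$ be the set of vertices joined to infinity by $\omega$ alone. Apply Lemma~\ref{lem:touches} with $\beta=\eta/2$ and $t=\lfloor cL^2\rfloor$, and set
\[\mathcal{E}=\{|\mathcal{C}|<\infty,\ |\mathcal{K}\cap\mathcal{C}^{+5m}|\geq t\}.\]
For a finite set $X$, the event $\{\mathcal{C}=X\}$ depends only on the marks and on the edges in $S=X^{+m}$. So Lemma~\ref{lem:touches} gives $\Pb(\mathcal{E})\geq(1-\eta/2)^t\,\Pb(|\mathcal{C}|<\infty)$.

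On $\mathcal{E}$, no vertex of $\mathcal{K}\cap\mathcal{C}^{+5m}$ is marked, since otherwise $\mathcal{C}$ would be infinite. Hence $\mathcal{C}$ equals the set $\mathcal{C}'$ obtained by ignoring all marks in $\mathcal{K}$. Given $\omega$ and the marks outside $\mathcal{K}$, the event $\mathcal{E}$ thus requires at least $t$ specified vertices to be unmarked. So $\Pb(\mathcal{E})\leq(1-\eta)^t$. Comparing the two bounds proves the claim.
\end{proof}

\section{Infinitely Many Thresholds in the Intermediate Regime}\label{sec:strict}

We keep the assumption~\eqref{eq:induction} and the notation of Section~\ref{sec:pieces}.

\begin{prop}\label{prop:strict}
We have $q_{k+1}<q_k$.
\end{prop}

Realize Milnor's link $\mathcal{M}$ as a union of $k+1$ disjoint lattice cycles, with bounding box $\Lambda_g$, so that $(g,0,0)$ and $(-g,0,0)$ lie on different components. A \emph{gadget} is an image of $\mathcal{M}$ under a symmetry of the lattice, and its \emph{center} is the center of its bounding box. Let each gadget $\Gamma$ be \emph{active} independently with some probability $s_\Gamma$, and let the edges have parameters in $[q^-,q_k]$. Form chains from open pieces and open active gadgets. Fix a vertex $v$, and let $\mathcal{A}$ be the event that $0$ is joined to $v$. By Lemma~\ref{lem:milnor}, $\mathcal{A}$ implies that $0$ and $v$ are in the same $(k+1)$-cluster. Let $\Inf_\Gamma$ be the probability that the activity of $\Gamma$ is pivotal for $\mathcal{A}$. For each edge $e$, let $z(e)$ be its lexicographically smaller endpoint.

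\begin{lemma}\label{lem:surgery}
Let $L\geq\max(3g,m_0)$ and $z=z(e)$, and suppose that $0,v\notin\Lambda_{20L}(z)$. Then
\[\Inf_e\leq C_L\sum_{\Gamma\text{ centered at }z}\Inf_\Gamma+C\sum_{r>L}e^{-c_0r/2}\sum_{e'\subset\Lambda_{63r}(z)}\Inf_{e'}.\]
The constants do not depend on $e$, $v$, or the parameters, and $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $\omega$ be the configuration. Let $\mathcal{J}_r$ be the event that some piece of diameter $r$ meets $\Lambda_{20r}(z)$ and is open in $\omega\cup\{e\}$. This is an increasing event in $\Lambda_{21r}(z)$, with probability at most $Cr^3e^{-c_0r}$. Almost surely only finitely many $\mathcal{J}_r$ occur.

Suppose that $e$ is pivotal and that the largest $r$ for which $\mathcal{J}_r$ occurs exceeds $L$. Then every open piece meeting $\Lambda_{21r}(z)$ has diameter at most $2r$, so $\mathcal{R}(z,21r)$ holds. Requiring $e$ to be closed costs a constant factor and makes $\mathcal{A}$ fail. Lemma~\ref{lem:rare}, applied given the set of active gadgets, and~\eqref{eq:poincare} now bound the probability of this case by the second term.

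From now on suppose that $e$ is pivotal and that no $\mathcal{J}_r$ with $r>L$ occurs. We will change the edges in $\Lambda_{10L}(z)$ so that a gadget centered at $z$ becomes pivotal. Such a change costs at most a factor $C_L$, which gives the first term. To simplify notation, we take $z$ as the origin of coordinates for boxes and norms.

\smallskip
\emph{Two arms.} Take a chain in $\omega\cup\{e\}$ that realizes $\mathcal{A}$. Follow it from each end up to and including the first member that meets $\Lambda_{4L}$. This gives two chains $X$ and $Y$. All members meeting $\Lambda_{20L}$ have diameter at most $L$, so $X$ and $Y$ avoid $\Lambda_{3L}$. They are open in $\omega\setminus\{e\}$, and they are disjoint because $e$ is pivotal. Both have vertices in the inner shell $\{5L<\|x\|\leq6L\}$ and in the outer shell $\{8L<\|x\|\leq9L\}$.

Choose one vertex of each chain in the inner shell. Each is within distance $L$ of at most one of the six coordinate rays, so there is a coordinate direction $u$ whose ray is at distance more than $L$ from both. Let $R_1$ consist of the outer shell and the segment from $gu$ to $9Lu$. Let $R_2$ consist of the segment from $-gu$ to $-6Lu$ and the vertices of the inner shell at distance more than $L$ from the ray of $u$. The sets $R_1$ and $R_2$ are connected and disjoint, and each meets both $X$ and $Y$. Their parts outside $\Lambda_{3L}$ are at distance more than $L$, so no member of $X$ or $Y$ meets both.

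\smallskip
\emph{Two leads.} Fix walks that visit all of $R_1$ and $R_2$, starting at $gu$ and $-gu$ respectively. The \emph{owner} of $R_i$ is the chain that its walk hits first. Suppose that the two owners agree, say both are $X$. Remove the members of $X$ one at a time, starting from its end near $z$. Each removal changes at most one owner, and eventually $Y$ owns both sets. So after shortening one chain, we may assume that the owners differ. We obtain disjoint self-avoiding paths, which we call \emph{leads}, from $gu$ and $-gu$ to different chains. They meet $X\cup Y$ only at their final vertices.

\smallskip
\emph{The modification.} Close every edge that meets $\Lambda_{3g}$ or a nonfinal vertex of a lead, and call the result $\omega_1$. Then $\omega_1\subset\omega\setminus\{e\}$, so $\mathcal{A}$ fails in $\omega_1$. The chains $X$ and $Y$ are still open. Let $\Gamma$ be a gadget centered at $z$ with $gu$ and $-gu$ on different components. Obtain $\omega_2$ from $\omega_1$ by opening $\Gamma$ and the two leads. If $\Gamma$ is active, then $\mathcal{A}$ holds in $\omega_2$.

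It remains to show that $\mathcal{A}$ fails in $\omega_2$ if $\Gamma$ is inactive. A sphere separates $\Gamma$ from the edges of $\omega_1$, so by Lemma~\ref{lem:milnor} adding $\Gamma$ only creates $k+1$ new $k$-classes. By Lemma~\ref{lem:arc}, each lead merges one of these with an old class and has no other effect. This holds in every finite subgraph containing the modification, so no two $k$-clusters of $\omega_1$ that contain edges are merged in $\omega_2$. Moreover, $\Gamma$ is the only new open gadget. Indeed, the edges of the leads lie on no open cycle, so a new open gadget shares an edge with $\Gamma$. It then lies in $\Lambda_{3g}$, where the only open cycles are those of $\Gamma$. Hence a chain realizing $\mathcal{A}$ in $\omega_2$ without $\Gamma$ would give one in $\omega_1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
For $N\geq1$ set $w(x)=(1+\|x\|/N)^{-4}$. This function is summable and satisfies $w(x)\leq(1+\|x-x'\|)^4w(x')$. Let $w(e)=w(z(e))$, and let $w(\Gamma)$ be the value of $w$ at the center of $\Gamma$. Put $\mathcal{I}=\sum_ew(e)\Inf_e$, which is finite.

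Multiply the inequality of Lemma~\ref{lem:surgery} by $w(e)$ and sum over $e$. For the boundedly many edges near $0$ or $v$, use instead $\Inf_e\leq\Pb(\mathcal{A})/q^-$. The second terms contribute at most $C\sum_{r>L}r^7e^{-c_0r/2}\,\mathcal{I}$, and we fix $L$ so that this is at most $\mathcal{I}/2$. We obtain
\begin{equation}\label{eq:AG}
\mathcal{I}\leq C_2\Bigl(\Pb(\mathcal{A})+\sum_\Gamma w(\Gamma)\Inf_\Gamma\Bigr),
\end{equation}
where $C_2$ does not depend on $N$, $v$, or the parameters.

Let $\delta=\min(1/C_2,\,q_k-q^-)$. For $t\in[0,1]$, give the edge $e$ the parameter $q_k-\delta+t\delta w(e)$, and set $s_\Gamma=1-tw(\Gamma)$. The changes are summable, so Russo's formula applies. By~\eqref{eq:AG},
\[\frac{d}{dt}\Pb(\mathcal{A})=\delta\,\mathcal{I}-\sum_\Gamma w(\Gamma)\Inf_\Gamma\leq\Pb(\mathcal{A}).\]
The value of $\Pb(\mathcal{A})$ at $t=1$ is therefore at most three times its value at $t=0$. As $N\to\infty$, each edge parameter at $t=1$ tends to $q_k$. Since connections have finite witnesses, it follows that
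\[\Pb_{q_k}(0\text{ and }v\text{ share a $k$-cluster})\leq3\,\Pb_{q_k-\delta}(0\text{ and }v\text{ share a $(k+1)$-cluster}).\]
By Lemma~\ref{lem:criterion}, the left side does not decay exponentially in $\|v\|$. Hence $q_{k+1}\leq q_k-\delta$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:perc}]
Assumption~\eqref{eq:induction} holds for $k=1$, and by Proposition~\ref{prop:strict} it holds for all $k$. Lemma~\ref{lem:criterion} gives $q_k>0$. Given $q\in(q_k,1)$, apply Proposition~\ref{prop:truncation} at some $s_0\in(q_k,q)$, and then Proposition~\ref{prop:surface} with $s_3=q$. This proves Theorem~\ref{thm:perc}.

Set $p_k=1-q_k$. The perimeter law for $p>p_k$ is Proposition~\ref{prop:perim}, and the area law for $p<p_k$ is Proposition~\ref{prop:area}. Finally, for $q>q_k$ some $m$-model has an infinite cluster, and its pieces are entangled graphs with a bounded number of edges. Hence $q_k\geq p_c^{\lim}$ for every $k$. The inequality is strict because $q_k>q_{k+1}$.
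\end{proof}

\end{document}
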